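\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ord}{{\cal O}}

\begin{document}

\title{Quantum authentication of arbitrarily long classical messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unconditionally secure authentication requires a secret key. In a
one-round classical protocol this key must grow with the message. In
this paper we show that mixed quantum tags remove this dependence. We
give explicit one-round codes that authenticate a classical message of
any length, with forgery probability $\epsilon$, using either
$2\log_2(1/\epsilon)+4+o(1)$ secret bits or $\log_2(1/\epsilon)+2+o(1)$
shared singlets. We prove that both amounts are optimal for long
messages, including the additive constants. We also show that a single
singlet keeps the forgery probability bounded away from one, whatever
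the length of the message.
\end{abstract}

\maketitle

\section{Introduction}

Data that cross an open network may be altered on the way, or may not
come from their apparent sender. A message authentication code (MAC)
guards against both threats. The sender (Alice) uses a secret key to
attach a tag to her message, and the recipient (Bob) uses the key to
check it. If the adversary (Eve) has unlimited computing power, as is
assumed in quantum key distribution, the main cost of a MAC is the size
of its key.

This cost is well understood classically. A key with $N$ values cannot
push the forgery probability $\epsilon$ below $1/\sqrt N$
\cite{GMS,SIMMONS}. Wegman and Carter \cite{WC} showed that the key need
only grow logarithmically with the message length $n$. Gemmell and Naor
\cite{GN} obtained one-round codes with about
$\log_2n+2\log_2(1/\epsilon)$ key bits, and a lower bound that also
contains the term $\log_2 n$. That term can be removed by interaction,
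with a number of rounds that grows with $n$ \cite{GN,NSS}.

Curty and Santos \cite{CS} asked whether quantum resources can shorten
the key. They authenticated a one-bit message with a one-qubit key, with
forgery probability less than one against the attacks they considered,
and left the optimization open. Other work has treated quantum messages
\cite{BARNUM,BCGST} and key recycling \cite{FS}. Nikolopoulos and
Fischlin \cite{NF} found no advantage over classical MACs in a broad
class of one-round codes with pure-state tags, and a recent review of
authentication in quantum networks \cite{REVIEW} lists a key logarithmic
in $n$ as the price of unconditional security. We know of no earlier
one-round code whose key does not grow with the message.

In this paper we construct such codes and determine their best possible
performance. Let $N$ be the number of values of a classical key, or the
squared dimension of Bob's share of a quantum key. For either kind of
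key, let $\epsilon(N)$ be the infimum of the forgery probabilities that
can be attained for every message length. Our main result is that, for
$N=d^2$,
\begin{equation}\label{MAIN}
\frac{4}{(\sqrt d+1)^2}\;\le\;\epsilon(d^2)\;\le\;\frac{4(d-1)}{d^2}.
\end{equation}
Thus $\epsilon(N)\sim4/\sqrt N$. When $d-1$ is a prime power, the upper
bound is attained by explicit codes with polynomial-size circuits. For a
one-qubit key ($d=2$) that bound is trivial, and a separate code gives
$\epsilon<0.9999$. This extends the result of \cite{CS} from one bit to
any number of bits, under a stricter definition of security.

Several of our tools come from other fields. The codes use well-separated
families of unitary matrices, which were studied in operator space
theory by Junge and Pisier \cite{JP,PISIER}. Valette \cite{VALETTE}
applied Ramanujan graphs to that problem, and our explicit matrices are
built from the generators of Morgenstern's graphs \cite{MORG}. The lower
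bound is modeled on the Alon--Boppana bound \cite{NILLI} and on Pisier's
version of it for unitary matrices (Theorem 20.1 of \cite{BOOK}), but it
applies to arbitrary codes.

Section~\ref{CODES} describes the model and the codes.
Section~\ref{SECURITY} analyzes the no-message and message attacks
against them, then gives attacks that work against every code, and
discusses the consequences. Section~\ref{END} concludes.

\section{Quantum message-authentication codes}\label{CODES}

Alice wants to send one message $m\in\{0,1\}^n$ over an error-free
quantum channel. The key is a bipartite state, uncorrelated with Eve.
Bob's share $B$ has dimension $\kappa$ and reduced state $\beta$. Alice
applies to her share an operation that depends on $m$ and outputs a
finite-dimensional tag $T$. She sends $(m,T)$, and we write $\rho_m$ for
the state of $BT$. When Bob receives a message $m'$, he measures $BT$
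with an acceptance operator $0\le\Pi_{m'}\le1$. As in \cite{CS},
authentic messages must always be accepted: $\Tr(\Pi_m\rho_m)=1$.

The key is classical if it is a random value $k$ known to both parties,
so that $\rho_m=\sum_kp_k|k\rangle\langle k|\otimes\rho_{k,m}$. In that
case we set $N=\kappa$. For a general quantum key we set $N=\kappa^2$.

Our codes are specified by public $D\times D$ unitary matrices $U^m_j$,
with $j\in\mathbb Z_d$. Let $\omega=e^{2\pi\mathrm i/d}$,
$X|j\rangle=|j+1\rangle$, $Z|j\rangle=\omega^j|j\rangle$ and
$|+\rangle=d^{-1/2}\sum_j|j\rangle$. Define a controlled operation and an
isometry,
\begin{equation}
E_m=\sum_j|j\rangle\langle j|\otimes U_j^m,\qquad
W_m=E_m(|+\rangle\otimes1)=\frac1{\sqrt d}\sum_j|j\rangle\otimes U_j^m .
\end{equation}
In each code, Alice starts with a $D$-dimensional register $R$ in the
maximally mixed state.

{\it Entangled key.} The parties share
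$|\Phi\rangle_{AB}=d^{-1/2}\sum_j|jj\rangle$. Alice applies $E_m$ to $AR$
and measures $A$ in the basis $\{Z^{-s}|+\rangle\}$. The outcome $s$ is
uniform, and it leaves $BR$ in the state $Z^sW_mW_m^\dagger Z^{-s}/D$. The
tag is $(s,R)$. Bob applies $E_m^\dagger$ to $BR$ and accepts if he finds
$B$ in the state $Z^s|+\rangle$. His test is therefore the projector
$Z^sW_mW_m^\dagger Z^{-s}$. Using the key to control a public unitary
operation is the idea of \cite{CS}. Here the target is mixed, and Bob
tests the coherence of the key.

{\it Classical key.} The key is a uniform pair $(s,t)\in\mathbb Z_d^2$.
Alice prepares a $d$-level register $C$ in $|+\rangle$ and applies $E_m$
to $CR$. She then encrypts $C$ with the quantum one-time pad $X^tZ^s$
\cite{AMTW}. The tag is $CR$. Bob removes the pad and tests the projector
$W_mW_m^\dagger$. Both of these codes have $N=d^2$.

{\it One-qubit key.} For a single singlet we need a variant. It uses three
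unitary matrices $U^m_0,U^m_1,U^m_2$ that are Hermitian and traceless.
Write $\sigma_0,\sigma_1,\sigma_2$ for the Pauli matrices
$\sigma_x,\sigma_y,\sigma_z$ on Alice's qubit $A$, take the key to be
$|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$, and put
\begin{equation}\label{QUBIT}
O_m=\frac13\sum_{j=0}^2\sigma_j\otimes U_j^m,\qquad
M_m=\frac{1+O_m}2\ge0,\qquad
V_m=\sqrt2\,M_m^{1/2}\big(|\Phi\rangle_{AB}\otimes1_R\big).
\end{equation}
Since $\Tr_AM_m=1$, the map $V_m$ is an isometry. Since
$\Tr_RM_m=(D/2)1$, the operators
$\sqrt{2/D}\,M_m^{1/2}(1_A\otimes|r\rangle_R)$, $r=1,\ldots,D$, are the
Kraus operators of a channel from $A$ to $AR$. Alice applies this channel
and sends $AR$ as the tag. Then $\rho_m=V_mV_m^\dagger/D$, and Bob tests
the projector $V_mV_m^\dagger$.

\section{Security analysis}\label{SECURITY}

Following \cite{CS}, we distinguish two attacks. In the no-message attack
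Eve makes up a message and a tag state $\tau$. Her best success
probability is
\begin{equation}
P_f=\max_{m,\tau}\Tr[\Pi_m(\beta\otimes\tau)].
\end{equation}
In the message attack she intercepts the tag of a message $m$ of her
choice. She applies any quantum instrument $\{{\cal M}_{m'}\}_{m'\ne m}$,
that is, completely positive maps whose sum preserves the trace. Its
outcome is the false message, and its output is the false tag. Her best
success probability is
\begin{equation}\label{DEF}
P_f'=\max_m\max_{\{{\cal M}_{m'}\}}\sum_{m'\ne m}
\Tr[\Pi_{m'}(\mathrm{id}_B\otimes{\cal M}_{m'})(\rho_m)].
\end{equation}
Eve may discard the tag, so $P_f\le P_f'$, and we call $P_f'$ the forgery
probability. This is a stricter criterion than that of \cite{CS}, where
Eve is not told Alice's message and her success is averaged over it.

Below, $\|\cdot\|$ is the operator norm, $\|\cdot\|_2$ is the
Hilbert--Schmidt norm, and a bar denotes complex conjugation.

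\subsection{No-message attack}

The partial trace of $W_mW_m^\dagger$ over the $d$-level system is
$d^{-1}\sum_jU_j^mU_j^{m\dagger}=1$. With the entangled key $\beta=1/d$,
so every false tag is accepted with probability $1/d$. With the classical
key, the average of Bob's projector over the pad is $(1_C/d)\otimes1_R$.
In both cases, and for any choice of the unitary matrices,
\begin{equation}
P_f=1/d .
\end{equation}
For the one-qubit code we rely on $P_f\le P_f'$.

\subsection{Message attack}

We first reduce the security of the first two codes to a bound on
\begin{equation}\label{LAMBDA}
\lambda=\max_{m\ne m'}\ \max_{s,t\in\mathbb Z_d}
\Big\|\sum_j\omega^{sj}\,\bar U_j^m\otimes U_{j+t}^{m'}\Big\| .
\end{equation}
We then make $\lambda$ small in two ways, and finally treat the one-qubit
code.

\subsubsection{General operation}

For any operator $K$ on $R$,
\[
W_{m'}^\dagger(X^tZ^s\otimes K)W_m
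=\frac1d\sum_j\omega^{sj}\,U_{j+t}^{m'\dagger}KU_j^m .
\]
As a linear map of $K$, the right side has an adjoint whose matrix is
$d^{-1}\sum_j\omega^{-sj}\bar U_j^m\otimes U_{j+t}^{m'}$. Hence, for
$m\ne m'$,
\begin{equation}\label{CONTRACT}
\|W_{m'}^\dagger(X^tZ^s\otimes K)W_m\|_2\le\frac\lambda d\,\|K\|_2 .
\end{equation}

Consider the entangled key. Once Eve has read $m$ and $s$, her attack is
a family of Kraus operators $K_e$ on $R$, each labeled by a message
$m_e\ne m$ and a value $s_e$. Since $\sum_eK_e^\dagger K_e=1$, we have
$\sum_e\|K_e\|_2^2=D$. Bob accepts with probability
\[
\frac1D\sum_e\|W_{m_e}^\dagger(Z^{s-s_e}\otimes K_e)W_m\|_2^2
\le\frac{\lambda^2}{d^2}.
\]

With the classical key, the $K_e$ act on $CR$. Expand
$K_e=\sum_{s,t}X^tZ^s\otimes K_{est}$, so that
$\sum_{e,s,t}\|K_{est}\|_2^2=D$. Conjugation by the pad multiplies the
terms of this expansion by distinct characters of the key. The cross terms
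therefore vanish on averaging over the key, and Bob accepts with
probability
\[
\frac1D\sum_{e,s,t}\|W_{m_e}^\dagger(X^tZ^s\otimes K_{est})W_m\|_2^2
\le\frac{\lambda^2}{d^2}.
\]
Thus both codes satisfy
\begin{equation}\label{REDUCTION}
P_f'\le\lambda^2/d^2 .
\end{equation}

\subsubsection{Random unitary matrices}

Fix $d\ge2$ and $0<\delta\le1$, and draw all the $U_j^m$ independently
from the Haar measure. We use Theorem 1.5 of \cite{CGV}, for linear
polynomials. It gives a constant $c>0$, depending only on $d$, with the
following property. Suppose that $\delta\ge1/(c\sqrt D)$, and put
$\gamma=cD\delta^2/\log^2(D\delta^2)$. If $a_j$ are fixed matrices of
dimension at most $e^\gamma$, $U_j$ are independent Haar matrices in
$\mathrm U(D)$, and $u_j$ are free Haar unitaries, then
\[
\Pr\Big[\big\|\textstyle\sum_ja_j\otimes U_j\big\|\ge
(1+\delta)\big\|\sum_ja_j\otimes u_j\big\|\Big]
\le\dfrac{D}{c\delta}\,e^{-\gamma}.
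\]
For unitary $a_j$ we have $\|\sum_ja_j\otimes u_j\|=2\sqrt{d-1}$, by
Fell's absorption principle \cite{BOOK} and the formula of Akemann and
Ostrand \cite{AO}.

Condition on the matrices of $m$, take $a_j=\omega^{sj}\bar U_j^m$, and
apply a union bound over the at most $4^nd^2$ choices in (\ref{LAMBDA}).
For some $D=O(n\log^2n)$, with positive probability,
\begin{equation}\label{RANDOM}
\lambda\le(1+\delta)\,2\sqrt{d-1}.
\end{equation}
Together with (\ref{REDUCTION}), this proves the upper bound in
(\ref{MAIN}). For fixed $d$ and $\delta$, the tag has only
$(1+o(1))\log_2n$ qubits.

\subsubsection{Explicit unitary matrices}

Let $d=q+1$, with $q$ a prime power. Write $m$ as a word of
$l=\lceil n/\log_2q\rceil$ symbols of $\F_q$, and put $Q=q^{2l+4}$. Fix a
normal basis of $\F_Q$ over $\F_q$, and let $x_m\in\F_Q$ have coordinates
$(0,\ldots,0,1,m,1)$, with $l+2$ leading zeros. The Frobenius map shifts
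coordinates cyclically, and each of these words has exactly one cyclic run
of $l+2$ zeros. Hence every $x_m$ generates $\F_Q$ over $\F_q$, and
different messages have different minimal polynomials.

Let $h$ generate $\F_{q^2}^\times$, so that $\zeta=h^{1-q}$ has order $d$.
The group $\mathrm{GL}_2(\F_Q)$ permutes the basis states $|z\rangle$,
$z\in\F_Q\cup\{\infty\}$, by fractional linear maps. Take for $R$ the
orthogonal complement of their uniform superposition, so that $D=Q$, and
define on it
\begin{equation}\label{MOBIUS}
U_j^m:\ |z\rangle\longmapsto
\left|\frac{z+\zeta^j}{\zeta^{-j}x_mz+1}\right\rangle .
\end{equation}
The tag has $2n+O(\log d)$ qubits. Once the normal basis and $\zeta$ have
been fixed, the first two codes need only finite-field arithmetic and
Fourier transforms over $\mathbb Z_d$ and $\mathbb Z_{Q+1}$. Their
circuits have size polynomial in $n$, $\log d$ and the number of bits of
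precision.

To bound $\lambda$ we use two theorems. Let ${\cal H}$ be a quaternion
division algebra over $\F_q(x)$ that splits at a place $v$ of degree one.
Then ${\cal H}^\times$ acts on the $(q+1)$-regular Bruhat--Tits tree at
$v$. A congruence subgroup is the intersection of ${\cal H}^\times$ with a
compact open subgroup of its adelic group away from $v$.
\begin{itemize}
\item[(R)] If an eigenfunction of the adjacency operator of the tree is
invariant under a congruence subgroup, then its eigenvalue is $\pm(q+1)$
or has modulus at most $2\sqrt q$. This is Drinfeld's theorem
\cite{DRINFELD}, transferred by the Jacquet--Langlands correspondence
\cite{JL} as in \cite{MORG}.
\item[(S)] The elements of ${\cal H}$ of reduced norm one are dense in the
norm-one adelic group away from $v$. This is the strong approximation
theorem \cite{VIGNERAS}.
\end{itemize}

Take ${\cal H}=\F_{q^2}(x)\oplus\F_{q^2}(x)w$, with $w^2=x$ and
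$w\alpha=\alpha^qw$ for $\alpha\in\F_{q^2}$. It is ramified exactly at
$x=0$ and $x=\infty$. Let $v$ be the place $x=1$. At a finite place $p$,
let $\Ord_p$ be the completion of $\F_{q^2}[x]\oplus\F_{q^2}[x]w$. Define
$\Ord_\infty$ in the same way from $x^{-1}$ and $w^{-1}$. Put
\[
\Gamma=\{\gamma\in{\cal H}^\times:\gamma\in\Ord_p^\times
\mbox{ for all }p\ne v\},\qquad g=1+w,\qquad\tilde h=ghg^{-1}.
\]
(Unit groups of this kind are studied in \cite{PAPIKIAN}.) The element $g$
has reduced norm $1-x$, so it is a unit at each finite place other than
$v$. At infinity, $g=w(1+w^{-1})$, where $1+w^{-1}$ is a unit and $w$
normalizes $\Ord_\infty$. Hence $h,\tilde h\in\Gamma$.

We first determine the action of $\Gamma$ on the tree. Let $o$ be the
vertex fixed by $\Ord_v^\times$. The quotient $\Ord_v/(x-1)$ is the algebra
of $\F_q$-linear maps of $\F_{q^2}$, with $w$ acting as the Frobenius map.
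The neighbors of $o$ correspond to the $\F_q$-lines of $\F_{q^2}$. The
group $\langle h\rangle$ permutes them transitively, with stabilizer
$\F_q^\times=\langle h^d\rangle=\langle\tilde h^d\rangle$. Since $1-x$ is a
uniformizer at $v$, the vertex $go$ is a neighbor of $o$, and
$\langle\tilde h\rangle$ permutes the neighbors of $go$ transitively. So
$h$ and $\tilde h$ generate a group that is transitive on edges.

Elements of $\Gamma$ have constant reduced norm, so they preserve the two
classes of the bipartition of the tree. If $\alpha+\alpha'w\in\Gamma$
fixes $o$, it is integral at every place. Then $\alpha$ and $\alpha'$ are
polynomials, and $\alpha$ and $\alpha'x$ are regular at infinity. This
forces $\alpha'=0$ and $\alpha\in\langle h\rangle$. It follows that
$\Gamma=\langle h,\tilde h\rangle$, and that the stabilizers of $o$ and
$go$ are $\langle h\rangle$ and $\langle\tilde h\rangle$.

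Next we need some representations of $\Gamma$. Reduction modulo $w$ at
$0$, and modulo $w^{-1}$ at $\infty$, gives homomorphisms
$\varphi_0,\varphi_\infty:\Gamma\to\F_{q^2}^\times$. They send the pair
$(h,\tilde h)$ to $(h,h)$ and $(h,h^q)$, respectively. Therefore
$\varphi_0^{1-q}$ sends it to $(\zeta,\zeta)$, and
$\varphi_0/\varphi_\infty$ sends it to $(1,\zeta)$. For any
$y,y'\in\mathbb Z_d$ there is thus a character $\chi$ of $\Gamma$, which
factors through $(\varphi_0,\varphi_\infty)$, with $\chi(h)=\omega^y$ and
$\chi(\tilde h)=\omega^{y'}$.

At the place given by the minimal polynomial of $x_m$, reduction maps
$\Ord_p$ onto the $2\times2$ matrices over $\F_Q$:
\[
\alpha\mapsto\begin{pmatrix}\alpha&0\\0&\alpha^q\end{pmatrix}
\quad(\alpha\in\F_{q^2}),\qquad
w\mapsto\begin{pmatrix}0&1\\x_m&0\end{pmatrix}.
\]
Let $\pi_m$ be the resulting real representation of $\langle h,g\rangle$
on $R$. Since $h^jgh^{-j}=1+\zeta^jw$, we have $U_j^m=\pi_m(h^jgh^{-j})$.

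Now fix $m\ne m'$ and put $\pi=\pi_m\otimes\pi_{m'}$. Scalars act
trivially, so $\pi(h)^d=\pi(\tilde h)^d=1$. Let $P_y$ and $\tilde P_y$ be
the projectors on the $\omega^y$-eigenspaces of $\pi(h)$ and
$\pi(\tilde h)$. Suppose that $c=\|P_y\tilde P_{y'}\|>0$. Choose unit
vectors $\xi$ and $\tilde\xi$, in the ranges of these two projectors, with
$P_y\tilde\xi=c\xi$ and $\tilde P_{y'}\xi=c\tilde\xi$. In the
representation $\pi_\chi=\chi^{-1}\pi$ of $\Gamma$, the element $h$ fixes
$\xi$ and $\tilde h$ fixes $\tilde\xi$.

If $c=1$, then $\xi=\tilde\xi$ is fixed by all of $\Gamma$. The places of
$x_m$ and $x_{m'}$ are distinct, so by (S) the reductions of $\ker\chi$ at
these places contain $\mathrm{SL}_2(\F_Q)\times\mathrm{SL}_2(\F_Q)$. This
group fixes no nonzero vector of $R\otimes R$, because
$\mathrm{SL}_2(\F_Q)$ is transitive on the projective line. Hence $c<1$.

By the description of the stabilizers, the formulas
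\[
f(\gamma o)=\pi_\chi(\gamma)\xi,\qquad
f(\gamma go)=\pi_\chi(\gamma)\tilde\xi\qquad(\gamma\in\Gamma)
\]
define a function on all the vertices. It is invariant under the
congruence subgroup on which the four reductions are trivial. Its sum over
the neighbors of $o$ is $\sum_j\pi_\chi(h)^j\tilde\xi=dP_y\tilde\xi=dc\,f(o)$.
The same holds at $go$, and hence at every vertex. Applying (R) to a
nonzero component of $f$ gives $dc\le2\sqrt q$.

Finally, the shift $t$ in (\ref{LAMBDA}) is a conjugation by
$\pi_{m'}(h)^t$ and does not change the norm. For $t=0$,
\[
\Big(\sum_j\omega^{sj}\,\bar U_j^m\otimes U_j^{m'}\Big)\pi(g)^{-1}
=\sum_j\omega^{sj}\pi(h)^j\pi(\tilde h)^{-j}
=d\sum_yP_y\tilde P_{y+s}.
\]
The terms of the last sum have orthogonal ranges and orthogonal supports,
so the norm of the sum is the largest of their norms. Therefore
$\lambda\le2\sqrt q$, and for every $n$ the explicit codes satisfy
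\begin{equation}\label{EXPLICIT}
P_f'\le\frac{4(d-1)}{d^2}.
\end{equation}

\subsubsection{One-qubit key}

In (\ref{QUBIT}) we use the three matrices (\ref{MOBIUS}) with $q=2$. In
characteristic two, $(1+\zeta^jw)^2=1+x$ is a scalar, so these matrices
are involutions, and hence Hermitian. Each map (\ref{MOBIUS}) has exactly
one fixed point, given by $z^2=\zeta^{2j}/x_m$, so its trace on $R$ is
zero. We have just shown that $\lambda\le2\sqrt2$.

Suppose that Eve uses Kraus operators $K_e$, labeled by messages
$m_e\ne m$, and succeeds with probability
$p=D^{-1}\sum_e\|V_{m_e}^\dagger K_eV_m\|_2^2>0$. The operators
$L_e=V_{m_e}^\dagger K_eV_m/\sqrt{pD}$ on $R$ satisfy
$\sum_e\|L_e\|_2^2=1$. Since
$V_{m'}^\dagger KV_m=\Tr_A(M_{m'}^{1/2}KM_m^{1/2})$,
\begin{equation}\label{OVERLAP}
\sqrt p=\sum_e\Tr(F_e^\dagger F_e'),\qquad
F_e=M_{m_e}^{1/2}(1_A\otimes L_e),\qquad F_e'=K_e(M_m/D)^{1/2}.
\end{equation}
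Both $\tau=\sum_eF_e^\dagger F_e$ and
$\tau'=\sum_eF_e'^\dagger F_e'=M_m/D$ are states. Using
$\Tr(\sigma_j\sigma_k)=2\delta_{jk}$, we find
\[
\mu'=\Tr(\tau'O_m)=\frac13,\qquad
\mu=\Tr(\tau O_m)=\frac19\sum_{e,j}\Tr(L_e^\dagger U_j^{m_e}L_eU_j^m)
\le\frac{2\sqrt2}9 .
\]
Insert $1=\frac12(1+O_m)+\frac12(1-O_m)$ after $F_e'$ in (\ref{OVERLAP}),
and apply the Cauchy--Schwarz inequality to each part. This gives
$2\sqrt p\le\sqrt{(1+\mu)(1+\mu')}+\sqrt{(1-\mu)(1-\mu')}$. The right side
increases with $\mu$ for $\mu\le\mu'$. Hence, for every $n$,
\begin{equation}\label{ONE}
P_f'\le\frac{27+2\sqrt2+2\sqrt{146}}{54}<0.9999 .
\end{equation}

\subsection{Attacks on arbitrary codes}

We now consider any code in the model of Section~\ref{CODES}, with
$N\ge2$. Since $\Tr(\Pi_m\rho_m)=1$, the operator $\Pi_m$ dominates the
projector on the support of $\rho_m$. Replacing it by that projector cannot
help Eve, so we assume that they are equal. We write
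$|\Omega\rangle=\sum_{i=1}^\kappa|ii\rangle$.

\subsubsection{Key recovery}

Suppose that the key is classical. Eve can measure the tag of $m$, guess
$k$, and prepare $\rho_{k,m'}$. Thus $P_f'$ is at least her optimal
guessing probability $p$. By duality \cite{KRS}, there is a state $Y$ with
$p_k\rho_{k,m}\le pY$ for all $k$. Sending $(m,Y)$ in a no-message attack
gives $P_f\ge\sum_kp_k^2/p\ge1/(Np)$.

For a quantum key, let $|\psi\rangle=(\beta^{1/2}\otimes1)|\Omega\rangle$.
Let $p$ be the largest value of
$\langle\psi|(\mathrm{id}\otimes{\cal M})(\rho_m)|\psi\rangle$ over
channels ${\cal M}$. Some channel on the second factor of $|\psi\rangle$
produces $\rho_{m'}$, and Eve can apply it after ${\cal M}$. The pull-back
of $\Pi_{m'}$ by that channel accepts $|\psi\rangle$ with certainty, so it
dominates $|\psi\rangle\langle\psi|$. Hence $P_f'\ge p$. By duality
\cite{KRS}, there is a state $Y$ with
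$\beta^{1/2}\rho_m\beta^{1/2}\le p\,1\otimes Y$. The Cauchy--Schwarz
inequality then gives
\[
pP_f\ge p\,\Tr[\Pi_m(\beta\otimes Y)]\ge\|\Pi_m\beta\rho_m^{1/2}\|_2^2
\ge[\Tr(\beta\rho_m)]^2=(\Tr\beta^2)^2\ge1/N .
\]
So the classical bound \cite{GMS,SIMMONS} extends to both kinds of key:
\begin{equation}\label{SQRT}
P_fP_f'\ge1/N,\qquad P_f'\ge1/\sqrt N .
\end{equation}
In particular, the order $1/N$ proposed in \cite{BARNUM} cannot be reached
in this model.

\subsubsection{Coherent substitution}

For long messages Eve can do almost four times better. To show this, we
associate with each message an operator of bounded dimension. Security will
force these operators to be far apart, and a volume argument will limit
their number.

Let $I$ be the set of pairs $(i,i)$ if the key is classical, and of all
pairs $(i,j)$ otherwise, so that $|I|=N$. We consider operators
$G=\sum_{(i,j)\in I}|i\rangle\langle j|\otimes G_{ij}$ on $B$ and some other
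finite-dimensional system. For two such operators, define
\[
G\star G'=\sum_{(i,j)\in I}\bar G_{ij}\otimes G'_{ij}
=\langle\Omega|\bar G\otimes G'|\Omega\rangle,\qquad
\|G\|_\star=\|G\star G\|^{1/2}.
\]
If $G$ and $G'$ are positive, so is $G\star G'$. Haagerup's
Cauchy--Schwarz inequality (Chapter 7 of \cite{BOOK}) states that
\begin{equation}\label{HAAGERUP}
\|G\star G'\|\le\|G\|_\star\|G'\|_\star ,
\end{equation}
and it implies that $\|\cdot\|_\star$ is a norm.

{\it Duality.} Fix $\epsilon>P_f'$. In terms of the Choi operators
$J_{m'}\ge0$ of Eve's maps, the sum in (\ref{DEF}) is
$\sum_{m'\ne m}\Tr[J_{m'}(\rho_m\star\Pi_{m'})]$. The only constraint is
that the partial trace of $\sum_{m'}J_{m'}$ over the output is the
identity. By semidefinite programming duality, there are invertible states
$Y_m$ on $T$ such that, for all $m\ne m'$,
\[
\rho_m\star\Pi_{m'}\le\epsilon\,\bar Y_m\otimes1,\qquad
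\Pi_m\star\rho_{m'}\le\epsilon\,1\otimes Y_{m'} .
\]
The second inequality follows from the first by exchanging $m$ and $m'$,
swapping the tensor factors, and conjugating.

Multiply the column with entries $\bar\rho_m^{1/2}\otimes\Pi_{m'}$ and
$\bar\Pi_m\otimes\rho_{m'}^{1/2}$ by its adjoint, and take the expectation
in $|\Omega\rangle$. With the two inequalities above, this gives
\[
\begin{pmatrix}
\epsilon\,\bar Y_m\otimes1&\rho_m^{1/2}\star\rho_{m'}^{1/2}\\
\rho_m^{1/2}\star\rho_{m'}^{1/2}&\epsilon\,1\otimes Y_{m'}
\end{pmatrix}\ge0 .
\]
A Hermitian off-diagonal block of a positive matrix is at most the
geometric mean of the diagonal blocks (Section 4.1 of \cite{BHATIA}). Here
that mean is $\epsilon\,\bar Y_m^{1/2}\otimes Y_{m'}^{1/2}$. The positive
operators $G_m=Y_m^{-1/4}\rho_m^{1/2}Y_m^{-1/4}$ therefore satisfy
\begin{equation}\label{SEPARATED}
\|G_m\star G_{m'}\|\le\epsilon\qquad(m\ne m').
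\end{equation}

Fix $m$, and write $G=G_m$ and $Y=Y_m$. The completely positive map
$\eta(K)=\sum_{ij}G_{ij}KG_{ij}^\dagger$ is self-adjoint for the
Hilbert--Schmidt product, because $G_{ij}^\dagger=G_{ji}$. We have
$\|Y^{1/2}\|_2=1$ and
\[
\Tr[Y^{1/2}\eta(Y^{1/2})]=\sum_{ij}\|Y^{1/4}G_{ij}Y^{1/4}\|_2^2
=\Tr\rho_m=1 .
\]
So $\eta$ has spectral radius $r\ge1$. By the Perron--Frobenius theorem for
positive maps \cite{EHK}, some state $\tau$ satisfies $\eta(\tau)=r\tau$.

{\it A common test operator.} Fix an integer $L\ge1$. Let ${\cal F}$ have as
its orthonormal basis the words of length at most $L$ over the alphabet
$I$. Its dimension is $F<2N^L$. Let $\ell_{ij}$ prefix the letter $(i,j)$ to
a word, and annihilate the words of length $L$. Put
\[
\Lambda=\sum_{(i,j)\in I}|i\rangle\langle j|\otimes\ell_{ij},\qquad
a=\frac{N^{1/4}}{\sqrt\kappa},\qquad S=(\Lambda+a)(\Lambda+a)^\dagger .
\]
Let $\xi_0$ be the product of the empty word and a purification of $\tau$,
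and let $\xi_k=r^{-k/2}(\Lambda\star G)^k\xi_0$ for $k\le L$. These vectors
involve words of different lengths, and
$\|\xi_k\|^2=r^{-k}\Tr\,\eta^k(\tau)=1$, so they are orthonormal. In their
normalized sum, $\Lambda\star G$ has expectation $\sqrt r\,L/(L+1)$. Also,
$S-2a(\Lambda+\Lambda^\dagger)=(\Lambda-a)(\Lambda-a)^\dagger\ge0$ and
$\Lambda^\dagger\star G=(\Lambda\star G)^\dagger$. Hence, for every $m$,
\begin{equation}\label{TEST}
\|S\star G_m\|\ge4a\,\frac L{L+1}.
\end{equation}

Since $\Lambda$ is real,
$\|S\|_\star=\|\langle\Omega|(\Lambda+a)\otimes(\Lambda+a)\|$. We bound the
four terms of this product. The row $\langle\Omega|\Lambda\otimes\Lambda$
has entries $\sum_i\ell_{ij}\otimes\ell_{ij'}$, each with at most $N/\kappa$
terms. All the terms are partial isometries with mutually orthogonal ranges,
so the row has norm at most $\sqrt{N/\kappa}$. The rows
$\langle\Omega|\Lambda\otimes1$ and $\langle\Omega|1\otimes\Lambda$ have
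norm at most one, because $\sum_{ij}\ell_{ij}\ell_{ij}^\dagger\le1$. The row
$\langle\Omega|$ has norm $\sqrt\kappa$. Therefore
\begin{equation}\label{SNORM}
\|S\|_\star\le\sqrt{N/\kappa}+2a+a^2\sqrt\kappa=2a(N^{1/4}+1).
\end{equation}

{\it Counting.} A top eigenvector of $S\star G_m$ has Schmidt rank at most
$F$. Compress $G_m$ to the subspace of $T$ that supports this vector, and
embed that subspace in $\mathbb C^F$. We obtain Hermitian operators $H_m$ on
$B\otimes\mathbb C^F$ that still satisfy (\ref{SEPARATED}) and (\ref{TEST}).
By (\ref{HAAGERUP}) and (\ref{SNORM}),
\[
\|H_m\|_\star\ge\frac L{L+1}\,\frac2{N^{1/4}+1}.
\]
The operators $\hat H_m=H_m/\|H_m\|_\star$ are unit vectors in a real normed
space of dimension $NF^2$. By comparing volumes of balls, at most
$(2L+3)^{NF^2}$ such vectors can be at mutual distances greater than
$1/(L+1)$. If there are more messages than this, some pair $m\ne m'$
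satisfies, by (\ref{HAAGERUP}),
\[
\|\hat H_m\star\hat H_{m'}\|\ge1-\|\hat H_m-\hat H_{m'}\|_\star
\ge\frac L{L+1}.
\]
Compare this with (\ref{SEPARATED}), and let $\epsilon$ decrease to $P_f'$.
We conclude that every code obeys
\begin{equation}\label{LOWER}
P_f'\ge\Big(\frac L{L+1}\Big)^3\frac4{(N^{1/4}+1)^2}
\qquad\mbox{if}\quad n\ge4N^{2L+1}\log_2(2L+3).
\end{equation}
Letting $L$ grow proves the lower bound in (\ref{MAIN}).

\subsection{Discussion}

We have proved the following statements.
\begin{enumerate}
\item A classical key with $d^2$ values, or a maximally entangled key of
local dimension $d$, authenticates a message of any length with $P_f=1/d$
and $P_f'\le4(d-1)/d^2+\delta$, for any $\delta>0$. If $d-1$ is a prime
power, explicit and efficient codes achieve this with $\delta=0$.
\item Every code has $P_f'\ge1/\sqrt N$. For unbounded message length,
$\epsilon(N)\ge4/(N^{1/4}+1)^2$.
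\item Consequently, as $\epsilon\to0$, the smallest key that gives forgery
probability $\epsilon$ at every message length has
$2\log_2(1/\epsilon)+4+o(1)$ bits, or $\log_2(1/\epsilon)+2+o(1)$ qubits.
The explicit codes reach these values, since the ratio of consecutive primes
tends to one.
\item A single singlet gives $P_f'<0.9999$ at every message length.
\end{enumerate}

With a classical key, the tags must be both quantum and mixed. A classical
tag determines the set of keys under which Bob surely accepts it, so each
message determines a family of such sets. If $n>2^N$, two messages have the
same family, and Eve can substitute one for the other with certainty, even
if the tags are randomized. Pure quantum tags are determined, up to an
isometry, by their $N\times N$ Gram matrix. These matrices lie in a compact
set, so as $n$ grows two of them become arbitrarily close, and $P_f'\to1$.
In particular, our codes lie outside the class considered in \cite{NF}.

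We can also find the optimum for binary messages and one-qubit keys, which
is the question raised in \cite{CS}, under the criterion (\ref{DEF}). Take
$d=2$, $D=1$, $U_0^m=1$ and $U_1^m=\mathrm i^m$ in the entangled-key code.
This amounts to conjugate coding \cite{WIESNER}: the message selects one of
two unbiased bases, and the tag is Alice's outcome. Here $\lambda=\sqrt2$,
so $P_f'=1/2$, which is optimal by (\ref{SQRT}).

The protocol of \cite{CS} works equally well with a classical bit in place
of the singlet. Under (\ref{DEF}), however, one classical bit gives no
security. Let $\Pi_{k,m}$ project on the support of $\rho_{k,m}$, put
$c_m=\|\Pi_{0,m}\Pi_{1,m}\|$, and take $m\ne m'$ with $c_m\le c_{m'}$.
Choose unit vectors $u_k$ in the range of $\Pi_{k,m'}$ with
$\langle u_0|u_1\rangle=c_{m'}$. Every contraction is the product of the
adjoint of an isometry and an isometry, so there are isometries $J_k$ with
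$c_{m'}J_0^\dagger J_1=\Pi_{0,m}\Pi_{1,m}$. For $v_k$ in the range of
$\Pi_{k,m}$, the map $v_0+v_1\mapsto u_0\otimes J_0v_0+u_1\otimes J_1v_1$
preserves inner products. Eve can therefore apply it, and it forges $m'$
with certainty. Statement 4 thus depends on the coherence of the key.

\section{Conclusion}\label{END}

A quantum tag allows a key of fixed size to authenticate a classical message
of any length in one round. The best forgery probability for long messages
is asymptotically $4/\sqrt N$, against the bound $1/\sqrt N$ that already
holds for a single bit. Unlimited message length therefore costs only about
four additional key bits, or two additional singlets.

Our analysis assumes one message per key, an error-free channel, and certain
acceptance of authentic messages. We have not studied key reuse or noise.
The exact optimum for small keys also remains open. For one singlet and
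arbitrarily long messages, (\ref{MAIN}) and (\ref{ONE}) only place it
between $0.68$ and $0.9999$.

\end{document}
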